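\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem*{lem}{Lemma}
\newcommand{\T}{\mathbb{T}}

\title{A short proof of Kesten's theorem for biased random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shi, Sidoravicius, Song, Wang and Xiang proved that, for $0<\lambda<d-1$, the $d$-regular tree minimizes the spectral radius of the $\lambda$-biased random walk among infinite connected $d$-regular graphs, and that it is the only transitive minimizer. We give a self-contained proof of about a page, using the test function $t^{|x|}$ and the fact that a geodesic cannot run around a cycle. We also give a short proof of their continuity theorem. Finally, the method gives an explicit gap above the tree value when every ball of a fixed radius contains a cycle. For simple random walk this halves the exponent in a bound of Ab\'ert, Glasner and Vir\'ag.
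\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be an infinite, connected, locally finite simple graph with a root $o$. Write $|x|$ for the distance from $o$ to $x$, $d_x$ for the degree of $x$, and $d_x^{\pm}$ for the number of neighbours $y$ of $x$ with $|y|=|x|\pm1$. An edge $\{x,y\}$ is \emph{horizontal} if $|x|=|y|$. For $\lambda>0$, the \emph{$\lambda$-biased random walk} moves from $x$ to a neighbour $y$ with probability
\[
p(x,y)=\frac{c(x,y)}{\pi(x)},\qquad\text{where}\quad
c(x,y)=\lambda^{-\min(|x|,|y|)},\quad \pi(x)=\sum_{y\sim x}c(x,y).
\]
Equivalently, each step towards $o$ has \emph{weight} $\lambda$, every other step has weight $1$, and steps are chosen in proportion to their weights. Put $Pf(x)=\sum_{y\sim x}p(x,y)f(y)$. The \emph{spectral radius} is
\[
\rho(\lambda)=\rho_G(\lambda)=\limsup_{n\to\infty}p^{(n)}(x,y)^{1/n}.
\]
By irreducibility it does not depend on $x$ and $y$. As in \cite{S}, we set $\rho(0)=0$ and let $\lambda_c$ be the critical value: the walk is transient for $\lambda<\lambda_c$ and recurrent for $\lambda>\lambda_c$. The $d$-regular tree is denoted by $\T_d$.

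The two main results of Shi, Sidoravicius, Song, Wang and Xiang are the following.

\begin{thm}[{\cite[Theorem 1.2]{S}}]\label{A}
Let $G$ be $d$-regular, $d\ge2$, and let $0<\lambda<d-1$.
\begin{enumerate}
\item[(i)] $\displaystyle \rho_G(\lambda)\ge\rho_{\T_d}(\lambda)=\frac{2\sqrt{(d-1)\lambda}}{d-1+\lambda}$.
\item[(ii)] If $G$ is transitive, then equality holds if and only if $G$ is isomorphic to $\T_d$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{S}}]\label{B}
Let $G$ be infinite, connected and locally finite.
\begin{enumerate}
\item[(i)] The function $\rho$ is continuous on $(0,\infty)$, and $\rho(\lambda_c)=1$. (If $\lambda_c=\infty$, we read $\rho(\lambda_c)$ as a limit.)
\item[(ii)] If $\rho$ is continuous at $0$, then $G$ has no horizontal edge and $d_x-d_x^-\ge1$ for all $x$. Conversely, if $G$ has no horizontal edge and there is $\delta>0$ with $d_x-d_x^-\ge\delta d_x$ for all $x$, then $\rho$ is continuous at $0$.
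\end{enumerate}
\end{thm}

\paragraph{Previous proofs.}
For $\lambda=1$, Theorem~\ref{A} is due to Kesten \cite{K} for Cayley graphs, and Paschke \cite{P} extended it to transitive graphs. Lyons and Peres \cite[Theorem 2.1]{LP} gave a short proof of that case. It uses the Grigorchuk--Northshield cogrowth formula, a law of large numbers and a surgery on paths. Ab\'ert, Glasner and Vir\'ag \cite[Theorem 3]{AGV} gave a quantitative proof: if every vertex of a $d$-regular graph $G$ is within distance $D$ of a $k$-cycle, then
\begin{equation}\label{agv}
\rho_G(1)-\rho_{\T_d}(1)\ge\frac{d-2}{d\,(d-1)^{2K+2}},\qquad K=D+\lfloor k/2\rfloor .
\end{equation}

For general $\lambda$, the only proof known to me is the one in \cite{S}. It has three parts.
\begin{enumerate}
\item The value on $\T_d$ is computed from the generating function of the Catalan numbers (see also \cite{So}).
\item A radial eigenfunction of the tree is transplanted to $G$, shown to be a subsolution, and truncated. The resulting boundary term is shown to be negligible.
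\item For strictness, the equality case of the subsolution inequality is analysed, and the function is shown to be square summable. This requires $G$ to have growth rate less than $d-1$. That bound is obtained from a theorem that $G$ is covered by a Cayley graph of $\mathbb Z_2*\dots*\mathbb Z_2*\mathbb Z_\ell$, together with the growth formula for free products.
\end{enumerate}

\paragraph{What is new.}
The main contribution is the proof of Theorem~\ref{A} in Section~\ref{secA}. We compare the two ends of each edge, instead of comparing each vertex with a vertex of the tree. This bounds $\rho$ from below in terms of growth alone, so the weak and the strict inequality come from the same estimate. The growth bound is a direct count of geodesics. No Catalan numbers, eigenfunction, truncation, equality analysis, covering theorem, cogrowth formula or operator theory is needed, and the proof quotes no result. Section~\ref{secB} proves Theorem~\ref{B}, reusing the same lemma.

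Section~\ref{secC}, which is not needed for Theorems~\ref{A} and~\ref{B}, proves the following extension. To my knowledge it is new.

\begin{thm}\label{C}
Let $G$ be $d$-regular, $d\ge3$, and let $K\ge1$ be an integer such that the subgraph induced by each ball of radius $K$ contains a cycle. Then $\rho_G(\lambda)>\rho_{\T_d}(\lambda)$ for all $0<\lambda<d-1$, and
\[
\rho_G(1)-\rho_{\T_d}(1)\ge\frac{d-2}{8d^2\,(d-1)^{K+1/2}} .
\]
\end{thm}

The hypothesis of \eqref{agv} implies that of Theorem~\ref{C} with the same $K$. The new bound is larger than \eqref{agv} for every $d\ge3$ once $K\ge4$.

\paragraph{Credit for the ingredients.}
Part (a) of the lemma below is a form of Brooks' inequality between growth and spectrum \cite{Br}. Graph versions are due to Dodziuk and Karp \cite{DK} and Fujiwara \cite{F}, among others; see \cite{HKW} for weighted graphs. We prove what we need directly, by the argument of the Schur test. Part (b) is the usual superharmonic function bound \cite[Section 7]{W}. The observation that a non-backtracking path can be continued around any cycle through its endpoint is also used in \cite{LP}. The comparison of transition probabilities and the back-and-forth paths in Section~\ref{secB} come from \cite{S}. We use that comparison in both directions, which removes the argument with first-return generating functions given there.

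\section{Proof of Theorem \ref{A}}\label{secA}

For fixed $\lambda>0$ and $b\ge\lambda$, put
\[
R(b)=\frac{2\sqrt{\lambda b}}{\lambda+b}.
\]
The function $R$ is continuous and strictly decreasing on $[\lambda,\infty)$, and $R(\lambda)=1$. The following lemma does not assume that $G$ is regular.

\begin{lem}
Let $0<\lambda\le b$.
\begin{enumerate}
\item[(a)] If $\sum_x d_x\,b^{-|x|}<\infty$, then $\rho(\lambda)\ge R(b)$.
\item[(b)] If $G$ has no horizontal edge and $d_x^+\ge b\,d_x^-$ for all $x$, then $\rho(\lambda)\le R(b)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $t=\sqrt{\lambda/b}\le1$ and $f(x)=t^{|x|}$. Then $R(b)=2t/(1+t^2)$.

(a) Fix $r>\rho(\lambda)$. The function $u(x)=\sum_{n\ge0}r^{-n}p^{(n)}(x,o)$ is finite and positive, and $Pu=r(u-\mathbf 1_{\{o\}})\le ru$. For every edge $\{x,y\}$,
\[
R(b)\bigl(f(x)^2+f(y)^2\bigr)\;\le\;2f(x)f(y)\;\le\; f(x)^2\,\frac{u(y)}{u(x)}+f(y)^2\,\frac{u(x)}{u(y)} .
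\]
The first inequality holds because $f(y)/f(x)\in\{t,1,t^{-1}\}$, and the second is the AM--GM inequality. Multiply by $c(x,y)$ and sum over the edges:
\[
R(b)\sum_x\pi(x)f(x)^2\;\le\;\sum_x\pi(x)f(x)^2\,\frac{Pu(x)}{u(x)}\;\le\; r\sum_x\pi(x)f(x)^2 .
\]
Since $\pi(x)\le(1+\lambda)d_x\lambda^{-|x|}$, the hypothesis gives $\sum_x\pi(x)f(x)^2<\infty$. Hence $R(b)\le r$. Let $r\downarrow\rho(\lambda)$.

(b) From $x$ the walk steps towards $o$ with probability
\[
a=\frac{\lambda d_x^-}{\lambda d_x^-+d_x^+}\le\frac{\lambda}{\lambda+b}=\frac{t^2}{1+t^2},
\]
and otherwise it steps away from $o$. So $Pf(x)/f(x)=t+a(t^{-1}-t)\le R(b)$. It follows that $p^{(n)}(o,o)\le P^nf(o)\le R(b)^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Put $q=d-1$. Let $N_n$ be the number of geodesics (shortest paths) of length $n$ starting at $o$, and let $g=\limsup_n N_n^{1/n}$. There are at most $N_n$ vertices with $|x|=n$, so part (a) of the lemma gives
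\begin{equation}\label{key}
\rho_G(\lambda)\ge R(b)\qquad\text{for all } b>\max(g,\lambda).
\end{equation}

(i) Geodesics do not backtrack, so $N_n\le dq^{n-1}$ and $g\le q$. Letting $b\downarrow q$ in \eqref{key} gives $\rho_G(\lambda)\ge R(q)$. For $G=\T_d$, part (b) of the lemma with $b=q$ gives the reverse inequality.

(ii) Suppose that $G$ is transitive and is not a tree. Then, for some $\ell\ge3$, every vertex lies on a cycle of length $\ell$. A geodesic of length $n\ge1$ has $q^\ell$ non-backtracking continuations by $\ell$ steps. At least one of them runs around an $\ell$-cycle through its endpoint, because at most one of the two directions around that cycle begins by backtracking. This continuation repeats a vertex, so it does not produce a geodesic. Therefore
\[
N_{n+\ell}\le(q^\ell-1)N_n ,
\]
and so $g<q$. Taking $\max(g,\lambda)<b<q$ in \eqref{key} gives $\rho_G(\lambda)\ge R(b)>R(q)=\rho_{\T_d}(\lambda)$. The converse is trivial.
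\end{proof}

\section{Proof of Theorem \ref{B}}\label{secB}

Since $p^{(2n)}(x,x)\ge p^{(2)}(x,x)^n$, every vertex $x$ satisfies
\begin{equation}\label{two}
\rho(\lambda)^2\ge p^{(2)}(x,x).
\end{equation}

(i) Let $\kappa\ge1$. Replacing $\lambda$ by $\kappa\lambda$ multiplies the weight of each step, and hence the total weight at each vertex, by a factor in $[1,\kappa]$. So it multiplies each $p(x,y)$ by a factor in $[\kappa^{-1},\kappa]$, and $p^{(n)}(o,o)$ by a factor in $[\kappa^{-n},\kappa^n]$. Thus
\[
\kappa^{-1}\rho(\lambda)\le\rho(\kappa\lambda)\le\kappa\,\rho(\lambda),
\]
and $\rho$ is continuous on $(0,\infty)$.

For $\lambda<1$, a geodesic ray from $o$ has finite resistance $\sum_n\lambda^n$, so the walk is transient by Rayleigh's monotonicity principle. Hence $\lambda_c\ge1$. For $\lambda>\lambda_c$, recurrence gives $\sum_np^{(n)}(o,o)=\infty$, so $\rho(\lambda)=1$. If $\lambda_c<\infty$, continuity now gives $\rho(\lambda_c)=1$. If $\lambda_c=\infty$, use \eqref{two} and the fact that $p^{(2)}(o,o)\to1$ as $\lambda\to\infty$.

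(ii) Suppose that $\{x,y\}$ is an edge which is horizontal or has $d_y=d_y^-$. For $0<\lambda\le1$, each of the steps $x\to y$ and $y\to x$ has the largest weight available at its starting vertex. So \eqref{two} gives $\rho(\lambda)^2\ge1/(d_xd_y)$, and $\rho$ is not continuous at $0$.

Under the hypotheses of the converse, $d_x^+=d_x-d_x^-\ge\delta d_x^-$ for all $x$. Part (b) of the lemma with $b=\delta$ gives $\rho(\lambda)\le2\sqrt{\lambda/\delta}$ for $\lambda\le\delta$. Hence $\rho(\lambda)\to0$ as $\lambda\downarrow0$. \qed

\section{Proof of Theorem \ref{C}}\label{secC}

Put $q=d-1\ge2$, $b=q-1/(7q^K)$ and $w(x)=b^{-|x|}$. Since $b\ge q-1/14$, we have $q/b^2\le2/3$. We first show that $\sum_xw(x)<\infty$.

Fix $n$. Form a spanning tree $T$ of the ball $\{x:|x|\le n\}$ by joining each $x\ne o$ in this ball to one neighbour closer to $o$. Let $A$ be the set of vertices of $T$ whose degree in $T$ is at most $q$, and put
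\[
W=\sum_{x\in T}w(x),\qquad W_A=\sum_{x\in A}w(x).
\]
Every vertex $x$ of $T$ is within $T$-distance $K$ of $A$. Otherwise each vertex within $T$-distance $K$ of $x$ would have all its $d$ edges in $T$. The ball of radius $K$ about $x$ in $G$, with all its edges, would then lie in $T$, although it contains a cycle.

A vertex at $T$-distance $m$ from $a\in A$ is reached by a non-backtracking path of $m-j$ steps towards $o$ followed by $j$ steps away from $o$, for some $0\le j\le m$. For given $m$ and $j$ there are at most $q^j$ such vertices, and $w$ equals $b^{m-2j}w(a)$ at each of them. Hence
\[
W\le W_A\sum_{m=0}^Kb^m\sum_{j\ge0}(q/b^2)^j\le W_A\cdot2q^K\cdot3=6q^KW_A .
\]
Summing $w(x)+w(y)$ over the edges $\{x,y\}$ of $T$ now gives
\[
(1+b)(W-1)=\sum_{x\in T}\deg_T(x)\,w(x)\le(q+1)W-W_A\le\Bigl(q+1-\frac1{6q^K}\Bigr)W .
\]
By the choice of $b$, this rearranges to $W\le42q^K(1+b)$. The bound does not depend on $n$, so $\sum_xw(x)<\infty$.

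Part (a) of the lemma therefore applies with $\max(b,\lambda)$ in place of $b$. For $0<\lambda<q$ it gives
\[
\rho_G(\lambda)\ge R\bigl(\max(b,\lambda)\bigr)>R(q)=\rho_{\T_d}(\lambda).
\]
For $\lambda=1$, using $b-1\ge\frac78(d-2)$, we obtain
\[
\rho_G(1)-\rho_{\T_d}(1)\ge R(b)-R(q)=\int_b^q\frac{s-1}{\sqrt s\,(1+s)^2}\,ds
\ge\frac1{7q^K}\cdot\frac{b-1}{\sqrt q\,d^2}\ge\frac{d-2}{8d^2q^{K+1/2}} .
\]
This proves Theorem~\ref{C}. \qed

\end{document}
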